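# A short proof of the Peccati–Thäle Gamma bound on the Poisson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the main theorem of Peccati and Thäle's *Gamma limits and U-statistics on the Poisson space*. The key step bounds the solution $f$ of the Gamma Stein equation on the whole real line. It uses only the fact that a derivative vanishes at an extremum, applied to $f'$ and to $2f''-f'$. The resulting inequalities imply both the Peccati–Thäle theorem and its refinement by Döbler and Peccati, with smaller constants and in a stronger metric.

## 1. Known results and what is new

### Setting

Let $\eta$ be a Poisson measure with $\sigma$-finite control $\mu$ on a measurable space $\mathcal Z$. For a functional $H$ of $\eta$, put $D_zH=H(\eta+\delta_z)-H(\eta)$.

We use the following standard facts about Poisson space ([8]; [7, Theorem 3]). They are the only results we import beyond basic analysis, and the earlier proofs use them too.

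* Every square-integrable functional has a chaos expansion $H=\mathbb EH+\sum_{q\ge1}I_q(b_q)$ with symmetric kernels $b_q\in L^2(\mu^q)$. For symmetric kernels, $\mathbb E[I_p(a)I_q(b)]=\mathbf 1_{\{p=q\}}\,q!\langle a,b\rangle$.
* One has $DH\in L^2(\mathbb P\otimes\mu)$ if and only if $\sum_q q\,q!\langle b_q,b_q\rangle<\infty$. In this case one writes $H\in\operatorname{dom}D$, and $D_zH=\sum_{q\ge 1} qI_{q-1}(b_q(z,\cdot))$.

Throughout, $F=\sum_{q\ge1}I_q(a_q)$ is a centred element of $\operatorname{dom}D$, and $L^{-1}F=-\sum_q q^{-1}I_q(a_q)$. Set
$$
U_z=-D_zL^{-1}F=\sum_{q\ge1}I_{q-1}(a_q(z,\cdot)),
\qquad
\Gamma=\int D_zF\,U_z\,\mu(dz).
$$
Both $DF$ and $U$ lie in $L^2(\mathbb P\otimes\mu)$, so $\Gamma$ is integrable.

Fix $\nu>0$, and let $Y$ have density proportional to $y^{\nu/2-1}e^{-y/2}$ on $(0,\infty)$. The target is the centred Gamma variable $G=Y-\nu$. Write $x_\pm=\max(\pm x,0)$ and define
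$$
\begin{aligned}
A_1&=\mathbb E\,|2(F+\nu)_+-\Gamma|, &
A_2&=\mathbb E\int (D_zF)^2\,|U_z|\,\mu(dz),\\
B&=\mathbb E\,|2(F+\nu)-\Gamma|, &
A_3&=\mathbb E\int (D_z\mathbf 1_{\{F>-\nu\}})(D_zF)\,|U_z|\,\mu(dz),\\
A_1'&=\big(\mathbb E[(2(F+\nu)-\Gamma)^2]\big)^{1/2}.
\end{aligned}
$$

Let $\|\cdot\|$ be the supremum norm on $\mathbb R$. We consider three distances of the form $\sup_h|\mathbb Eh(F)-\mathbb Eh(G)|$:

* $d_3$, where $h$ is three times differentiable and $\|h'\|,\|h''\|,\|h'''\|\le1$;
* $d_2$, where $h\in C^1$ and both $h$ and $h'$ are $1$-Lipschitz;
* Zolotarev's $\zeta_2$, where $h\in C^1$ and $h'$ is $1$-Lipschitz.

Clearly $d_3\le d_2\le\zeta_2$.

### Previous results

**Theorem A** (Peccati and Thäle [12, Theorem 2.1]). *Let*
$$
c_1=\max\Big(1,\frac1\nu+\frac2{\nu^2}\Big),\qquad
c_2=\max\Big(\frac23,\frac2{3\nu}-\frac3{\nu^2}+\frac4{\nu^3}\Big).
$$
*Then*
$$
d_3(F,G)\le c_1A_1+c_2A_2+2c_1A_3 .
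$$
*If $\mathbb E[\Gamma\mid F]\ge0$ almost surely, then $A_1\le A_1'$, so the bound also holds with $A_1'$ in place of $A_1$.*

The simplest and strongest later treatment that we know of is the following.

**Theorem B** (Döbler and Peccati [4, Theorem 1.5]).
$$
d_2(F,G)\le\max\Big(1,\frac2\nu\Big)B+\max\Big(1,\frac1\nu+\frac12\Big)A_2 .
$$

The Stein estimates behind Theorem B also underlie the later Gamma bounds on Poisson chaos in [5, 10]. Theorem B does not literally contain Theorem A. It involves $B$ rather than $A_1$, and its coefficient of $A_2$ is at least $1$, whereas $c_2=2/3$ for $\nu\ge2$.

### The new result

**Theorem 1.** *For every $\nu>0$ and every centred $F\in\operatorname{dom}D$:*

**(a)** $\displaystyle\ \zeta_2(F,G)\le\frac12B+\frac14A_2$.

**(b)** $\displaystyle\ \zeta_2(F,G)\le\Big(\frac12+\frac1\nu\Big)A_1+\frac14A_2+\frac1\nu A_3$.

**(c)** *If $\mathbb E[\Gamma\mid F]\ge0$ almost surely, then $A_1\le A_1'$.*

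Parts (b) and (c) imply Theorem A with its stated constants. Indeed, $\frac12+\frac1\nu\le1$ for $\nu\ge2$, and $\frac12\le\frac2{\nu^2}$ for $\nu\le2$. Hence
$$
\frac12+\frac1\nu\le c_1,\qquad \frac14\le c_2,\qquad \frac1\nu\le2c_1 .
$$

Part (a) implies Theorem B, and its constants do not depend on $\nu$. The constant $\frac12$ is optimal for every $\nu$. For $F=0$ we have $B=2\nu$ and $A_2=0$, while $h(x)=x^2/2$ gives $\zeta_2(0,G)\ge\nu$.

What is new is Lemma 2 below, its proof, and the resulting bounds (a) and (b). Part (c) is already in Theorem A and is proved here for completeness.

## 2. The Stein equation

**Lemma 2.** *For $h\in C_c^\infty(\mathbb R)$ there is $f\in C^\infty(\mathbb R)$ such that*
$$
2yf'(y)+(\nu-y)f(y)=h(y)-\mathbb Eh(Y)\qquad\text{for all }y\in\mathbb R, \tag{1}
$$
*and, for every $k\ge1$,*
$$
\max\big(\|f^{(k-1)}\|,\|f^{(k)}\|\big)\le\frac1k\,\|h^{(k)}\|. \tag{2}
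$$

Only the case $k=2$ is needed for Theorem 1.

*Proof.* Put $r=\nu/2$ and $\bar h=h-\mathbb Eh(Y)$.

*The solution.* Define
$$
f(y)=\int_0^1K(t,y)\,dt,\qquad K(t,y)=\tfrac12\,t^{r-1}e^{(1-t)y/2}\,\bar h(ty).
$$
For each $j\ge0$ we have $|\partial_y^jK|\le C_j\,t^{r-1}(1+t)^je^{(1-t)y/2}$, so $f$ is smooth on $\mathbb R$. Direct differentiation gives
$$
2y\,\partial_yK+(\nu-y)K=\partial_t\big[t^re^{(1-t)y/2}\,\bar h(ty)\big].
$$
Integrating over $t\in(0,1)$ proves (1).

For $y>0$, the substitution $s=ty$ shows that $\int_0^\infty K(t,y)\,dt$ is a multiple of $\mathbb E\bar h(Y)=0$. So we also have $f(y)=-\int_1^\infty K(t,y)\,dt$ for $y>0$. Apply dominated convergence to the first formula as $y\to-\infty$, and to the second as $y\to+\infty$. It shows that $f$ and all its derivatives tend to $0$ at $\pm\infty$.

*The bounds.* Put
$$
u=f^{(k-1)},\qquad w=2u'-u .
$$
Equation (1) reads $y(2f'-f)+\nu f=\bar h$. Differentiating $k$ times and using $\nu u'=r(u+w)$ gives
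$$
y\,w'+(k+r)\,w+r\,u=h^{(k)}. \tag{3}
$$
Both $u$ and $w$ vanish at $\pm\infty$, so $|u|$ and $|w|$ attain their maxima.

At a maximum of $|u|$ we have $u'=0$, that is, $u=-w$. Hence $\|u\|\le\|w\|$. Since $u'=(u+w)/2$, also $\|u'\|\le\|w\|$.

At a maximum of $|w|$ we have $w'=0$, so (3) gives
$$
(k+r)\|w\|\le\|h^{(k)}\|+r\|u\|\le\|h^{(k)}\|+r\|w\|.
$$
Thus $\|w\|\le\|h^{(k)}\|/k$, which proves (2). ∎

## 3. Proof of Theorem 1

Put $X=F+\nu$, so that $\zeta_2(F,G)=\zeta_2(X,Y)$.

### Integration by parts

Let $f$ be Lipschitz and let $H=f(X)$. Then $H$ is square-integrable, and $D_zH=f(X+D_zF)-f(X)$ is bounded in absolute value by a constant times $|D_zF|$. So $H\in\operatorname{dom}D$. If $b_q$ are its kernels, the isometry and $\mathbb EF=0$ give
$$
\mathbb E\int D_zH\,U_z\,\mu(dz)=\sum_{q\ge1}q\,(q-1)!\,\langle a_q,b_q\rangle=\mathbb E[FH].
$$
Fix a bounded Borel version $f'$ of the derivative, and put
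$$
R_f(x,d)=f(x+d)-f(x)-f'(x)d .
$$
The preceding identity becomes
$$
\mathbb E[Ff(X)]=\mathbb E[f'(X)\Gamma]+\mathbb E\int R_f(X,D_zF)\,U_z\,\mu(dz). \tag{4}
$$

### Proof of (a)

Let $h\in C_c^\infty(\mathbb R)$ and take $f$ from Lemma 2. By (1) and (4),
$$
\begin{aligned}
\mathbb Eh(X)-\mathbb Eh(Y)&=\mathbb E[2Xf'(X)-Ff(X)]\\
&=\mathbb E[f'(X)(2X-\Gamma)]-\mathbb E\int R_f(X,D_zF)\,U_z\,\mu(dz).
\end{aligned}
$$
By (2) with $k=2$, both $\|f'\|$ and $\|f''\|$ are at most $\frac12\|h''\|$. Taylor's formula then gives $|R_f(x,d)|\le\frac14\|h''\|d^2$. Therefore
$$
|\mathbb Eh(X)-\mathbb Eh(Y)|\le\|h''\|\Big(\frac12B+\frac14A_2\Big). \tag{5}
$$

Two routine approximations extend (5) to all test functions of $\zeta_2$.

1. Suppose $h$ is smooth, $h'$ is bounded and $\|h''\|\le1$. Choose $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi(0)=1$. Put $h_n(y)=h(y)\chi(y/n)$. Since $|h|=O(n)$ on the support of $\chi(\cdot/n)$, we have $\|h_n''\|\le1+O(1/n)$.
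2. Suppose only that $h'$ is $1$-Lipschitz. Truncate the values of $h'$ to $[-n,n]$ and convolve with a smooth probability density supported in $[-1/n,1/n]$. Let $h_n$ be the primitive of the result with $h_n(0)=h(0)$. Then $h_n$ is of the type treated in step 1.

In each step $h_n\to h$ pointwise, and $|h_n(y)|\le C(1+y^2)$ uniformly in $n$. Since $X$ and $Y$ are square-integrable, dominated convergence proves (a).

### Proof of (b)

Apply (4) to $f(x)=\min(x,0)$, with $f'=\mathbf 1_{(-\infty,0]}$. The remainder $R_f(x,d)$ vanishes unless exactly one of $x$ and $x+d$ is positive. In that case $|R_f(x,d)|=|x+d|\le|d|$. Thus
$$
|R_f(x,d)|\le\big(\mathbf 1_{\{x+d>0\}}-\mathbf 1_{\{x>0\}}\big)\,d,
$$
and the last term of (4) is at most $A_3$. For the other two terms,
$$
Ff(X)=X_-^2+\nu X_-\ge\nu X_-,\qquad
f'(X)\Gamma=\mathbf 1_{\{X\le0\}}\Gamma\le|2X_+-\Gamma| .
$$
So (4) gives $\nu\,\mathbb EX_-\le A_1+A_3$. Consequently
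$$
B\le A_1+2\,\mathbb EX_-\le\Big(1+\frac2\nu\Big)A_1+\frac2\nu A_3 ,
$$
and (b) follows from (a).

### Proof of (c)

We may assume $A_1'<\infty$, so that $\Gamma$ is square-integrable. Pointwise,
$$
(2X-\Gamma)^2=(2X_+-\Gamma)^2+4X_-^2+4X_-\Gamma .
$$
By hypothesis, $\mathbb E[X_-\Gamma]=\mathbb E\big[X_-\,\mathbb E[\Gamma\mid F]\big]\ge0$. Hence
$$
A_1^2\le\mathbb E[(2X_+-\Gamma)^2]\le(A_1')^2 .
$$
This completes the proof of Theorem 1, and therefore of Theorems A and B. ∎

## 4. Comparison with earlier proofs, and credit

The difficulty in these theorems is that $F+\nu$ can be negative. The Stein solution must therefore be controlled outside the support of $Y$ and across the singular point $y=0$.

**The proof of Peccati and Thäle [12]** imports Luk's derivative bounds on $(0,\infty)$, which come from a diffusion semigroup [9]. It attaches a different solution on the negative half-line and estimates that piece separately. The resulting function generally has a corner, which requires a Taylor analysis in three cases.

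**The proof of Döbler and Peccati [4]** removes the corner by solving (1) on all of $\mathbb R$. We take this idea from them. The work then lies in their Theorem 2.1, whose proof estimates integral representations separately on the two half-lines. In our normalisation it gives
$$
\|f'\|\le\max(1,2/\nu)\|h'\|,\qquad
\|f''\|\le\max(1,2/\nu)\|h'\|+\|h''\| .
$$

**The present proof** replaces this analysis by equation (3) and two evaluations at a maximum. The only variable coefficient in (3) multiplies $w'$, so it disappears at an extremum of $w$, wherever that extremum lies. The origin needs no special treatment. The integral formula serves only to produce a smooth solution that vanishes at infinity.

Lemma 2 gives $\|f'\|\le\|h'\|$ and $\|f''\|\le\frac12\|h''\|$ for all $\nu>0$. So the divergence of the constants as $\nu\to0$, which the discussion after [4, Theorem 1.1] suggests is unavoidable, can be removed.

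The other ingredients have the following sources and precedents.

* Combining (4) with Taylor's formula is the method of Peccati, Solé, Taqqu and Utzet [11]. The remainder estimate in (b) is the piecewise linear case of the crossing argument in [12, 13].
* The formula for $f$ is the classical variation-of-constants solution, rescaled. Differentiating a Stein equation repeatedly is also standard [3, 6].
* On $(0,\infty)$, the bound on $f^{(k-1)}$ in (2) is Luk's [9]. On that half-line, bounds on $f^{(k)}$ that are better than (2) for large $\nu$ are known [2, 6].
* Bounding a derivative by maximising an auxiliary function is a classical device in differential equations, going back to Bernstein.
* The function $g=2f'-f$ has a probabilistic meaning. If $\xi$ is exponential with mean $2$, then $f(y)=-\mathbb Eg(y+\xi)$, and (1) becomes $yg(y)-\nu\,\mathbb Eg(y+\xi)=\bar h(y)$. This is the non-local, size-bias Stein equation of the Gamma law. Arras and Houdré [1] solve such equations for self-decomposable laws by semigroup methods, and their estimates correspond to our bound on $w$ for $k=1,2$. Our proof does not use their results.
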